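\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\providecommand*{\op}[1]{\hat{#1}}
\providecommand*{\Tr}{\operatorname{Tr}}
\providecommand*{\Ket}[1]{\left|#1\right>}
\providecommand*{\Bra}[1]{\left<#1\right|}

\begin{document}

\title{Driven Spin Machines with a Finite Working Medium:\\ Exact Limits and the Approach to the Carnot Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how efficient a machine can be if a working medium with $d$ levels reaches two heat baths only through two filter spins of fixed splitting. Any unitary driving is admitted. For cycles with one thermalization of the filters we find the exact optimum for every $d$, both as engine and as heat pump. It is set by the two fractions with numerator and denominator at most $d$ that enclose the ratio of the filters' Boltzmann exponents. For three spins ($d=2$) this remains the optimum for cycles of any length. For large $d$ long cycles are far better. For almost all parameters the smallest distance from the Carnot efficiency falls from a power of $1/d$ to $\exp[-\Theta(\sqrt d)]$. We construct a machine with this scaling and prove that no driving improves on it.
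\end{abstract}

\maketitle

\section{Introduction}

The Carnot efficiency depends on the bath temperatures alone. A small machine is also limited by its spectrum, as has been known since the analysis of the three level maser \cite{Scovil}. A two level system (TLS) that is thermalized alternately at splittings $\delta_1$ and $\delta_3$ has the Otto efficiency $1-\delta_3/\delta_1$ \cite{Kieu}.

Henrich, Mahler and Michel \cite{Henrich} built such a machine from a chain of three spins. The outer spins filter the baths, and the driven middle spin is the working medium. They obtained the Otto value for the ideal cycle and gave it as the limit for a TLS.

Later work on two-stroke machines \cite{Allahverdyan} went beyond this value. With a $d$-level catalyst in the role of the middle spin, {\L}obejko, Biswas, Mazurek and Horodecki reached $1-\delta_3/(d\delta_1)$ \cite{Lobejko} and, more generally, $1-m\delta_3/(d\delta_1)$ \cite{Biswas}. Refrigerators \cite{Fu} and continuously running versions \cite{Continuous} followed. Dimension has also been studied as a resource for autonomous machines \cite{Silva}. The efficiency optima in Refs.~\cite{Lobejko,Biswas,Fu} concern machines without a catalyst or special families of permutations. To our knowledge the optimum over all unitaries has remained open. So has the optimum over cycles in which the medium is restored only after many bath contacts, a freedom related to the flexible catalysts of Ref.~\cite{Ao}.

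In the present work we treat both questions. The known permutations turn out to be optimal among all two-stroke cycles, and for three spins among all cycles. For a large medium they are far from optimal. Their distance from the Carnot efficiency is generically a power of $1/d$, whereas the true limit is exponentially small in $\sqrt d$.

Sections~\ref{sec:var} and \ref{sec:model} introduce the thermodynamic variables and the model. The exact optima are derived in Sec.~\ref{sec:exact}. Section~\ref{sec:asym} contains the main result, the limit for large $d$.

\section{\label{sec:var}Thermodynamic Variables}

\subsection{Work and Heat}

The machine exchanges quanta $\delta_1$ with a hot bath at temperature $T_h$ and quanta $\delta_3$ with a cold bath at $T_c$. We set $\hbar=k_B=1$. Let $N_h$ be the mean number of quanta taken from the hot bath per cycle and $N_c$ the mean number given to the cold bath. Energy entering the machine counts as positive, so
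\begin{equation}
\Delta Q_h=\delta_1N_h,\qquad \Delta Q_c=-\delta_3N_c,
\end{equation}
and the work is $\Delta W=-\Delta Q_h-\Delta Q_c$.

\subsection{Entropy Production}

With
\begin{equation}
x=\delta_1/T_h,\qquad y=\delta_3/T_c,\qquad \theta=x/y
\end{equation}
the second law for a cycle reads $yN_c-xN_h\ge0$. An engine has $N_h>0$, and its ratio $r=N_c/N_h$ obeys $r\ge\theta$. A heat pump has $N_h<0$ and $r\le\theta$.

Our statements about $N_h$ and $N_c$ hold for all $x,y>0$. Each therefore has a mirror image under the exchange of the baths,
\begin{equation}
x\leftrightarrow y,\qquad (N_h,N_c)\to(-N_c,-N_h).
\label{mirror}
\end{equation}

\subsection{Efficiencies}

The efficiencies of engine and heat pump are
\begin{align}
\eta^e&=-\Delta W/\Delta Q_h=1-r\delta_3/\delta_1,\\
\eta^p&=-\Delta Q_h/\Delta W=\delta_1/(\delta_1-r\delta_3).
\end{align}
The Otto values correspond to $r=1$ and the Carnot values to $r=\theta$. We call
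\begin{equation}
g=|r-\theta|=\frac{yN_c-xN_h}{y|N_h|}
\label{gap}
\end{equation}
the Carnot gap. Both $\eta^e_\text{Car}-\eta^e$ and $1/\eta^p-1/\eta^p_\text{Car}$ equal $g\delta_3/\delta_1$.

\section{\label{sec:model}Driven Spin System}

\subsection{Model}

The chain consists of spin~1 with splitting $\delta_1$, a medium with $d$ levels, and spin~3 with splitting $\delta_3$. Let $\op h$ and $\op c$ be the excitation numbers of spins 1 and 3. We label their joint eigenstates by $b=(h,c)\in\{0,1\}^2$. The thermal state $\op\tau$ of the two filters has populations
\begin{equation}
\tau_b=u^hv^c/Z,\qquad u=e^{-x},\quad v=e^{-y},
\end{equation}
where $Z=(1+u)(1+v)$. A \emph{round} consists of two strokes:
\begin{enumerate}
\item The drive applies an arbitrary unitary to the chain.
\item The couplings are switched off and each filter is \emph{reset} by its bath. It is left thermal and uncorrelated with the rest. The quanta exchanged here make up $N_h$ and $N_c$.
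\end{enumerate}
A \emph{cycle} is a finite sequence of rounds, possibly with different unitaries, that starts from $\op\rho_2\otimes\op\tau$ and restores the state $\op\rho_2$ of the medium. This state may be chosen freely.

Cycles with one round are the machines of Refs.~\cite{Lobejko,Biswas,Fu}. The ideal cycle of Ref.~\cite{Henrich} is one of them. It swaps a two level medium with spin~3 and then with spin~1.

We shall use the basic fact on passive states \cite{Pusz,Lenard}. The minimum of $\Tr\{\op K\op U\op\rho\op U^\dagger\}$ over unitaries $\op U$ is obtained by pairing the eigenvalues of $\op\rho$ in decreasing order with those of the Hermitian operator $\op K$ in increasing order.

\subsection{\label{sec:transfer}Population Transfers}

Consider classical levels with positive populations $p(a)$. A \emph{transfer} moves an amount $f\ge0$ from a level $a$ to a level $a'$. It carries a label $(n,m)$, which is $(0,0)$, $\pm(1,0)$ or $\pm(0,1)$, and it adds $f(n,m)$ to $(N_h,N_c)$. It is \emph{allowed} if, after the move,
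\begin{equation}
p(a')\le e^{A}p(a),\qquad A=ym-xn .
\label{allowed}
\end{equation}
Transfers are linked to the spin chain in both directions.

(T1) \emph{Let the medium be in a diagonal state. A transfer between two of its levels with nonzero label and strict inequality in (\ref{allowed}) can be performed in finitely many rounds.}

Choose $b\neq b'$ with $(n,m)=(h-h',c'-c)$, so that $\tau_b/\tau_{b'}=e^A$. A rotation in the span of $\Ket{a,b}$ and $\Ket{a',b'}$ moves any amount between $0$ and $p(a)\tau_b-p(a')\tau_{b'}$. This upper limit stays above a positive constant until the transfer is complete. The medium remains diagonal because $b\ne b'$.

(T2) \emph{Let the chain start in a state of full rank and undergo any finite sequence of unitaries and resets of single filters. Then finitely many allowed transfers among $4d$ classical levels lead from its initial to its final spectrum, with the same $N_h$ and $N_c$.}

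Unitaries leave the spectrum unchanged. Before a reset of spin~1, take the product of its energy basis with an eigenbasis of the reduced state of the rest. The diagonal of the state in this basis is majorized by the spectrum. Up to relabeling it is therefore reached by finitely many moves from a larger to a smaller entry that do not reverse their order \cite{Marshall}. These are allowed transfers with label $(0,0)$. The reset then brings each pair of entries differing only in $h$ to the ratio $e^{-x}$ at fixed sum. This is an allowed transfer with label $\pm(1,0)$, and it counts the exchanged quanta correctly. The resulting entries are the new spectrum. Spin~3 is treated in the same way.

\section{\label{sec:exact}Exact Results}

\subsection{Cycles with One Round}

Consider the fractions $m/n$ with $0\le m,n\le d$, including $0/1$ and $1/0=\infty$. Let $r_+=m_+/n_+$ be the smallest one strictly above $\theta$, and $r_-=m_-/n_-$ the largest one strictly below $\theta$.

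\medskip\noindent\textbf{Result 1.} \emph{Every cycle with one round satisfies}
\begin{equation}
n_\pm N_c-m_\pm N_h\ge0 .
\label{cone}
\end{equation}
\emph{An engine exists if and only if $r_+<\delta_1/\delta_3$. The maximal efficiencies are}
\begin{equation}
\eta^e_\text{max}=1-r_+\frac{\delta_3}{\delta_1},\qquad
\eta^p_\text{max}=\frac{\delta_1}{\delta_1-r_-\delta_3}.
\label{opt}
\end{equation}

The proof shows that the initial state is passive for an auxiliary Hamiltonian, in the spirit of Ref.~\cite{Uzdin}. Its graph argument parallels the bound of Bilancioni and Esposito \cite{Bilancioni}, by which a stationary chemical network is no more efficient than its best feasible cycle.

Let $(n,m)$ be one of the pairs $(n_\pm,m_\pm)$ and put $E_b=mh+nc$. Let $\Ket a$ be the eigenvectors of $\op\rho_2$, with eigenvalues $p(a)$. For each pair $b,b'$ with
\begin{equation}
p(a)\tau_b>p(a')\tau_{b'}
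\label{edge}
\end{equation}
draw an edge from $a$ to $a'$ with weight $E_{b'}-E_b$. The case $a=a'$ is included.

A simple closed path has at most $d$ edges. The sums $\tilde n=\sum(h-h')$ and $\tilde m=\sum(c'-c)$ along it thus lie in $[-d,d]$, and its weight is $n\tilde m-m\tilde n$. All $p(a)$ on the path are positive, so the product of the inequalities (\ref{edge}) gives $\tilde m>\theta\tilde n$. There are three cases:
\begin{itemize}
\item If $\tilde n>0$, then $\tilde m/\tilde n\ge r_+\ge m/n$.
\item If $\tilde m<0$, then $\tilde n<0$ and $\tilde m/\tilde n\le r_-\le m/n$.
\item Otherwise $\tilde n\le0\le\tilde m$.
\end{itemize}
In each case the weight is nonnegative.

Hence the minimal weight $\varphi_a$ of a walk starting at $a$, the empty walk included, is finite. Every edge satisfies $\varphi_a+E_b\le\varphi_{a'}+E_{b'}$. Thus $\op\rho_2\otimes\op\tau$ is passive for
\begin{equation}
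\op K=\sum_a\varphi_a\Ket a\Bra a+m\op h+n\op c ,
\end{equation}
and no unitary lowers $\langle\op K\rangle$. Since the medium is restored, the change of $\langle\op K\rangle$ is $nN_c-mN_h$. This proves (\ref{cone}).

The bounds are attained by the permutations of Refs.~\cite{Lobejko,Biswas,Fu}, which we recall. Arrange $\max(n,m)$ levels in a ring and swap
\begin{equation}
\Ket{i,(h_i,0)}\leftrightarrow\Ket{i+1,(0,c_i)} .
\end{equation}
Here $h_i=1$ for $i\le n$ and $c_i=1$ for $i\le m$, and they vanish otherwise. The pairs are disjoint, since all $h_i$ or all $c_i$ equal $1$. The populations of the medium follow an irreducible Markov chain. In its stationary state every link carries the same net flow $f$, so $(N_h,N_c)=f(n,m)$. Multiplying around the ring shows that $f$ has the sign of $ym-xn$. The two choices $(n_\pm,m_\pm)$ give (\ref{opt}).

\subsection{Three Spins with Any Number of Rounds}

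\noindent\textbf{Result 2.} \emph{For $d=2$, Result~1 holds for cycles with any number of rounds.}
\medskip

The available fractions are $0,\frac12,1,2,\infty$. By (\ref{mirror}) it suffices to prove $nN_c-mN_h\ge0$ in three cases:
\begin{align*}
&\text{(A)}\quad m/n=0/1,&&v\le u^2&&(\theta\le\tfrac12),\\
&\text{(B)}\quad m/n=1/2,&&v\le u&&(\theta\le1),\\
&\text{(C)}\quad m/n=1/1,&&u^2\le v\le u&&(\tfrac12\le\theta\le1).
\end{align*}

Let $q$ and $q'$ be the smaller eigenvalue of the medium before and after a round. Let $\Delta E$ be the contribution of this round to $nN_c-mN_h$. Put $q_u=u/(1+u)$ and $q_v=v/(1+v)$. In each case define
\begin{equation}
\Phi(q)=\min_\lambda\,(\lambda q+\phi_\lambda)
\end{equation}
with the pairs $(\lambda,\phi_\lambda)$ of Table~\ref{tab}. We show that
\begin{equation}
\Delta E\ge\Phi(q)-\Phi(q').
\label{pot}
\end{equation}
The sum of (\ref{pot}) over a cycle is the claim.

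Let $\op\Pi$ project onto the eigenvector belonging to $q'$. Then $\Delta E+\lambda q'$ is the expectation value of $\op K_\lambda=m\op h+n\op c+\lambda\op\Pi$ after the unitary, minus $mq_u+nq_v$. Let $F_\lambda(q)$ be the lower bound on this quantity obtained by pairing the spectra in opposite order. Choosing the $\lambda$ that attains $\Phi(q')$, we see that (\ref{pot}) follows if
\begin{equation}
F_\lambda(q)+\phi_\lambda-\Phi(q)\ge0
\label{margin}
\end{equation}
for all listed $\lambda$ and all $q\in[0,\frac12]$.

As a minimum of affine functions, one for each pairing, $F_\lambda$ is concave. So (\ref{margin}) needs checking only at $q=0$, at $q=\frac12$ and at the corners of $\Phi$. At these points the ordered spectrum of $\op\rho_2\otimes\op\tau$, multiplied by $Z/(1-q)$, is
\begin{align*}
q=0:&\quad(1,u,v,uv,0,0,0,0),\\
q=q_v:&\quad(1,u,v,v,uv,uv,v^2,uv^2),\\
q=q_u:&\quad(1,u,u,v,u^2,uv,uv,u^2v),\\
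q=\tfrac12:&\quad(1,1,u,u,v,v,uv,uv).
\end{align*}
In case (A) the entries $v$ and $u^2$ of the third line change places. The scalar products with the spectra of $\op K_\lambda$ give Table~\ref{tab}. All entries are nonnegative. For the only doubtful one note that
\begin{equation*}
1-2u+2v-uv=(1-u)(1-u+u^2)+(v-u^2)(2-u).
\end{equation*}
This proves Result~2.

\begin{table*}
\caption{\label{tab}The left side of (\ref{margin}), multiplied by $Z/(1-q)$. A dash marks a point that need not be checked.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Case&$\lambda$&$\phi_\lambda$&Spectrum of $\op K_\lambda$&$q=0$&$q=q_v$&$q=q_u$&$q=1/2$\\
\hline
(A)&0&$q_u$&$0,0,0,0,1,1,1,1$&$u-v$&--&0&0\\
(A)&1&0&$0,0,1,1,1,1,2,2$&0&--&0&0\\
(B)&1&$2q_v$&$0,1,1,2,2,3,3,4$&$v(1+u)$&0&--&0\\
(B)&3&0&$0,1,2,3,3,4,5,6$&0&0&--&$2(u-v)$\\
(C)&0&$q_u+q_v$&$0,0,1,1,1,1,2,2$&$v(1+u)$&0&0&0\\
(C)&1&$q_v$&$0,1,1,1,2,2,2,3$&$v$&0&0&$1-2u+2v-uv$\\
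(C)&2&0&$0,1,1,2,2,3,3,4$&0&0&0&$(1-u)(1+v)$
\end{tabular}
\end{ruledtabular}
\end{table*}

For the parameters of Ref.~\cite{Henrich}, $\delta_1=2.25$, $\delta_3=1.75$ and $T_c=2.5$, the limits of the three spin machine are as follows:
\begin{itemize}
\item For $T_h<45/14$ there is no engine, and $\eta^p_\text{max}=9/2$.
\item For $45/14<T_h<45/7$ we have $\eta^e_\text{max}=2/9$. The cold bath can still be cooled, with $\eta^p_\text{max}=18/11$.
\item For $T_h>45/7$ we have $\eta^e_\text{max}=11/18$, and no cycle cools the cold bath.
\end{itemize}

\section{\label{sec:asym}Asymptotic Results}

\subsection{Carnot Gap of a Large Medium}

Define
\begin{equation}
\gamma(L)=\min|ym-xn| ,
\end{equation}
where the minimum runs over integer pairs $(n,m)\ne(0,0)$ with $|n|\le L$. We call $\theta$ \emph{Diophantine} if $\gamma(L)\ge\gamma_0L^{-\kappa}$ for some $\gamma_0,\kappa>0$ and all $L\ge1$. All irrational algebraic numbers are Diophantine. Almost every real number is Diophantine with any $\kappa>1$ \cite{Khinchin}.

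By Result~1 a cycle with one round has $g\ge\gamma(d)/(yd)$. For almost every $\theta$ its gap is thus at least $d^{-2-o(1)}$. Now let $g_d^\pm$ be the infimum of $g$ over cycles of any length with $\pm N_h>0$.

\medskip\noindent\textbf{Result 3.} \emph{For all $x,y>0$ and all sufficiently large $d$,}
\begin{equation}
g_d^+\le e^{-\sqrt{yd}/6},\qquad g_d^-\le e^{-\sqrt{xd}/6}.
\label{upper}
\end{equation}
\emph{If $\theta$ is Diophantine, there is a constant $c_0(x,y)$ such that for all $d$}
\begin{equation}
g_d^\pm\ge e^{-c_0\sqrt d}.
\label{lower}
\end{equation}

Some arithmetic condition is needed in (\ref{lower}), since a ring is almost reversible if $\theta$ is extremely close to its ratio $m/n$. We prove (\ref{upper}) in Sec.~\ref{sec:nested} and (\ref{lower}) in Sec.~\ref{sec:limit}.

\subsection{\label{sec:nested}Nested Machine}

We imitate a ring with $N=2^k$ hot steps using only $O(k^2)$ levels. Weakly populated levels are cheap to retune, so they can stand in for different parts of the ring in turn. The recursion follows the pattern of Bennett's reversible simulation with little memory \cite{Bennett}. By (T1) it suffices to specify strictly allowed transfers. Only ratios of populations matter, so we omit the normalization.

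\subsubsection{The ring}

Put
\begin{equation}
M=\lceil N\theta\rceil+1,\qquad w=\lceil3k\ln2/y\rceil ,
\end{equation}
and take $k$ so large that $w\ge\theta+2$. Then $y\le yM-xN<2y$. For $i=1,\dots,N$ let $m_i=\lfloor iM/N\rfloor-\lfloor(i-1)M/N\rfloor$, so that $m_i\le w$.

Write $\bullet$, $\uparrow$ and $\downarrow$ for steps with labels $(1,0)$, $(0,1)$ and $(0,-1)$. The $i$th \emph{0-block} is $\bullet\uparrow^{m_i}$. For $j\ge1$ a \emph{$j$-block} is
\begin{equation}
\downarrow^w\ [(j-1)\text{-block}]\ [(j-1)\text{-block}]\ \uparrow^w .
\end{equation}
The ring is one $k$-block that contains the $N$ 0-blocks in order. Its labels sum to $(N,M)$, and it has $K=N+M+2w(N-1)\le3wN$ steps. Let $A_l$ be the value of $A$ for step $l$. The node after step $l$ gets the target population $\pi_l$, where
\begin{equation}
\pi_0=1,\quad \pi_l=\pi_{l-1}e^{A_l-\alpha},\quad \alpha=\frac{yM-xN}{K}.
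\label{target}
\end{equation}
Then $\alpha\ge y/(3wN)$. Since $\pi_K=\pi_0$, we identify the two end nodes.

The \emph{own nodes} of a block are those that separate its constituents, which are single steps or sub-blocks. There are at most $2w+1$ of them. Put $\mu_j=e^{-(k-j)wy}$ and $C=e^{x+3y}$. The steps inside 0-blocks contribute between $-x-y$ and $2y$ to any $\ln\pi_l$, and $l\alpha<2y$. Counting the remaining steps gives
\begin{equation}
\mu_{j-1}/C\le\pi_l\le C\mu_j
\label{size}
\end{equation}
for the own nodes of a $j$-block, and $\pi_l\ge\mu_0/C$ for all nodes.

\subsubsection{The levels}

One level of the medium represents the end node and starts with population $1+\alpha$. For each $j=0,\dots,k$ there is a \emph{bank} of $6w$ levels, enough for the own nodes of two $j$-blocks. Idle bank levels have population $\mu_0/C$. To \emph{install} a $j$-block means to raise levels of bank $j$ to the targets of its own nodes. The $k$-block is installed permanently.

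The probability for an installation comes from a ladder of $\ell+1$ further levels. Their populations are $ze^{-iy/2}$, $i=0,\dots,\ell$, with $z=6wkC/(1-e^{-y/4})$. We take the least $\ell$ with $ze^{-\ell y/2}\le\mu_0/C$, so $\ell=2kw+O(\ln k)$.

The banks never borrow more than $6wkC$, which lowers the top rung by at most a factor $e^{y/4}$. Neighboring rungs therefore differ by at most a factor $e^{y/2}$. Every population in $[\mu_0/C,C]$ lies within this factor of some rung. Between two such levels a transfer $\uparrow$ of sufficiently small fixed size is strictly allowed in both directions. So probability can be passed in small portions between the top rung and a bank level, either way, leaving the other rungs unchanged. This costs at most $\ell+1$ cold quanta per unit of probability and no hot quanta.

\subsubsection{The cycle}

Put $f_j=\alpha\mu_{j-1}/C$. An amount $F\ge f_{j+1}/2$ is \emph{carried} across an installed $j$-block as follows.
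\begin{enumerate}
\item If $j\ge1$, install its two sub-blocks in bank $j-1$.
\item Divide $F$ into $\lceil F/f_j\rceil$ equal packets. Their size lies between $f_j/2$ and $f_j$.
\item Move one packet at a time through all constituents of the block. Use a transfer for each single step and the present procedure for each sub-block.
\item If $j\ge1$, return bank $j-1$ to its idle state.
\end{enumerate}
The cycle carries $F_0=f_{k+1}$ across the $k$-block, from the end node to itself. It consists of finitely many transfers and restores every population.

An own node of a $j$-block holds at most one packet in addition to its target. By (\ref{size}) its population stays in $[\pi_l,(1+\alpha)\pi_l]$. The same holds for the end node. After a transfer along step $l$ the population ratio is thus at most $(1+\alpha)e^{A_l-\alpha}<e^{A_l}$. All transfers are strictly allowed.

\subsubsection{The efficiency}

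Every step of the ring carries $F_0$ in total. Hence $N_h=NF_0$ and $N_c=MF_0+\Omega$, where $\Omega$ is the cost of stages 1 and 4.

There are $2^{k-j}$ $j$-blocks, and the procedure is called at most $2F_0/f_{j+1}$ times for each. By (\ref{size}), stages 1 and 4 of one call cost at most $12wC\mu_{j-1}(\ell+1)$. Using $\mu_{j-1}/\mu_j=e^{-wy}\le N^{-3}$ and summing over $j\ge1$, we get
\begin{equation}
\frac{\Omega}{F_0}\le\frac{24C^2w(\ell+1)}{\alpha N^2}
\le\frac{72C^2w^2(\ell+1)}{yN}.
\end{equation}
This is below $1$ for large $k$. Then $r\le(M+1)/N$, and so $g\le3\cdot2^{-k}$.

The number of levels used is
\begin{equation}
6w(k+1)+\ell+2=\left[\frac{24\ln2}{y}+o(1)\right]k^2 .
\end{equation}
For given $d$ we take the largest $k$ that fits and leave the other levels empty. Since $\sqrt{(\ln2)/24}>1/6$, the first bound in (\ref{upper}) follows. The mirror image (\ref{mirror}) is a heat pump with $0\le1/r-1/\theta\le3\cdot2^{-k}$, hence $g\le3\theta^22^{-k}$. This gives the second bound.

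\subsection{\label{sec:limit}Limit for Arbitrary Driving}

Let $\theta$ be irrational. By (T2) we may consider any finite sequence of allowed transfers among $D=4d$ levels. The argument links two statements. If well populated levels cannot be retuned without dissipation, few quanta can be collected without dissipation. Conversely, if few quanta can be collected, such levels cannot be retuned. An induction on time establishes both.

We fix the constants
\begin{align}
G&=\max(x,y)+1,& s&=\lceil\sqrt D\,\rceil,\notag\\
L&=\lceil3De^{D/s}\rceil,& R&=\lceil8De^{6sG}\rceil,\notag\\
\zeta&=\tfrac12\min\{1,\gamma(L)\},&\epsilon&=\zeta/(12DRL),\notag\\
B&=24/\epsilon^2,&\Lambda&=Be^{6sG}.
\label{const}
\end{align}
We divide the transfers into steps $t\to t+1$ so small that no $\ln p_t(a)$ changes by more than $\epsilon$ in one step. This does not alter $N_h$ or $N_c$.

\subsubsection{Trajectories}

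An allowed transfer is the mean effect of a Markov step with jump probabilities
\begin{equation}
P(a\to a')=\frac{\vartheta e^A}{1+e^A},\qquad P(a'\to a)=\frac{\vartheta}{1+e^A}
\label{jump}
\end{equation}
for some $\vartheta\in[0,1]$. The two jumps count $(n,m)$ and $-(n,m)$. This defines a random trajectory $X_t$ with distribution $p_t$.

For a time interval $I=[t_0,t_1]$ let $n(I)$ and $m(I)$ be the summed counts. The stochastic entropy production \cite{Seifert} is
\begin{equation}
\sigma(I)=\ln\frac{p_{t_0}(X_{t_0})}{p_{t_1}(X_{t_1})}+ym(I)-xn(I).
\label{sigma}
\end{equation}
We write $\Sigma(I)=\langle\sigma(I)\rangle$, and $\sigma_t$, $\Sigma_t$ for a single step. From (\ref{jump}) and Bayes' rule,
\begin{equation}
\langle e^{-\sigma_t}\,|\,X_{t+1},X_{t+2},\dots\rangle=\sum_aP(X_{t+1}\to a)=1 .
\label{mart}
\end{equation}
Thus $\Sigma_t\ge0$, and $e^{-\sigma([t,t_1])}$ is a martingale as $t$ decreases. For such martingales see Refs.~\cite{Chetrite,Neri}.

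Given $I$ and a trajectory, we mark steps in two ways.

\emph{Entropy marks.} Go backward from $t_1$ and add up the $\sigma_t$. Whenever the sum reaches modulus $\epsilon$ or more, mark the current step and start a new run. By (\ref{mart}) and optional stopping, the sum $\sigma$ over each run satisfies $\langle e^{-\sigma}\rangle=1$, with $\sigma=0$ for a run that does not occur. So $\langle\sigma\rangle=\langle e^{-\sigma}-1+\sigma\rangle$. The function $e^{-\sigma}-1+\sigma$ is nonnegative, and it is at least $\epsilon^2/3$ for $|\sigma|\ge\epsilon$. Summing over the runs, the mean number of entropy marks is at most $3\Sigma(I)/\epsilon^2$.

\emph{Clock marks.} Give step $t$ the weight $\Sigma_t/p_t(X_t)$, whose mean is $D\Sigma_t$. Go forward and add up the weights. Whenever the sum exceeds $1/\Lambda$, mark the current step and start again. The mean number of clock marks is at most $\Lambda D\Sigma(I)$.

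We need three definitions:
\begin{itemize}
\item An interval is \emph{calm} for a trajectory if its total weight is at most $1/\Lambda$ and $|\sigma|\le2\epsilon$ on all its subintervals. Every interval without marked steps is calm.
\item A level $a$ is \emph{static} on $I$ if $\ln p_t(a)$ varies by at most $\zeta$ over $I$.
\item $I$ is \emph{rigid} if every level whose population is at least $B\Sigma(I)$ at some time in $I$ is static on $I$.
\end{itemize}
The last two properties do not depend on the trajectory. An interval counts among its own subintervals.

\subsubsection{Calm intervals carry few quanta}

We claim: \emph{if $J$ is calm and all its subintervals are rigid, then $|n(J)|\le L-1$.}

By induction on the length of $J$ we may assume this for all proper subintervals. Then $|n|\le L$ on every subinterval. Suppose the trajectory visits the same level twice, and this level is static in between. By (\ref{sigma}) the counts between the visits obey $|ym-xn|\le\zeta+2\epsilon<\gamma(L)$. Hence
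\begin{equation}
n=0\quad\text{between two visits to a static level.}
\label{return}
\end{equation}

Let $p^*=\max_{t\in J}p_t(X_t)$. Define the \emph{depth} of level $a$ at time $t$ as $\ln[p^*/p_t(a)]/(3sG)$. By (\ref{sigma}) the depth of the trajectory changes by at most $1/(3s)$ per step. The depth of a static level varies by less than $1/(3s)$.

An \emph{$i$-piece} is a subinterval of $J$ on which the trajectory has depth at least $i$. Thus $J$ is a 0-piece. On an $i$-piece $J'$ the bound on the total weight gives $\Sigma(J')\le p^*e^{-3sGi}/\Lambda$, that is,
\begin{equation}
B\Sigma(J')\le p^*e^{-3sG(i+2)} .
\end{equation}
By rigidity, every level that has depth at most $i+2$ at some time in $J'$ is static on $J'$.

Call a time in $J'$ \emph{high} if the trajectory has depth less than $i+1$, and \emph{low} if it has depth greater than $i+2$. A \emph{sojourn} is a maximal subinterval of $J'$ without low times. It visits only static levels. By (\ref{return}) the running count $n$ takes at most $D$ values during a sojourn, and it changes by at most one per step. So $|n|\le D-1$ on any part of a sojourn. In particular, $|n(J')|\le D-1$ if $J'$ has no low time.

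Suppose that $J'$ has a low time. Let $S(J')$ be the set of levels whose depth lies in $(i+1,i+2)$ throughout $J'$. Call a sojourn high if it contains a high time. Such a sojourn borders on a low time, so the trajectory meets each of the $s$ depth windows
\begin{equation}
i+1+\left[\frac{3l+1}{3s},\frac{3l+2}{3s}\right],\qquad l=0,\dots,s-1 .
\end{equation}
The levels met there are static. They are therefore distinct for different windows and belong to $S(J')$. So each high sojourn visits at least $s$ levels of $S(J')$.

We now form \emph{segments}. A segment opens with the first high sojourn not yet covered. It extends to the end of the last high sojourn that shares a level with the opening one, possibly the opening one itself. By (\ref{return}) a segment has $|n|\le2(D-1)$, or $|n|\le2D$ if we include the adjoining step on each side. The opening sojourns have no level in common. The number $\chi$ of segments is thus at most $|S(J')|/s$.

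The rest of $J'$ consists of at most $\chi+1$ intervals without high times, which are $(i+1)$-pieces. Let $J''\subset J'$ be an $(i+1)$-piece with the largest $|n|$. One exists, since a single low time qualifies. Then $|n(J')|\le2D\chi+(\chi+1)|n(J'')|$, and so
\begin{equation}
|n(J')|+2D\le e^{|S(J')|/s}\left(|n(J'')|+2D\right).
\label{rec}
\end{equation}

Iterating gives nested pieces $J=J_0\supset J_1\supset\cdots$. The depth is bounded on $J$, so the iteration ends with a piece without low times. The sets $S(J_i)$ are disjoint, as one sees by evaluating the depths at a time in this last piece. Their sizes add up to at most $D$, and (\ref{rec}) gives $|n(J)|+2D\le3De^{D/s}\le L$. This proves the claim.

Now let $I$ be any interval whose subintervals are all rigid, and let $\nu$ be its number of marked steps. Removing these steps leaves at most $\nu+1$ calm intervals, so
\begin{equation}
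|n(I)|\le L(1+\nu).
\label{count}
\end{equation}
If $|\sigma(I)|\ge\epsilon$ or $|n(I)|>RL$, there must be an entropy mark or at least $R$ clock marks. By Markov's inequality and (\ref{const}),
\begin{align}
&\text{Prob}\left[\,|\sigma(I)|\ge\epsilon\ \text{or}\ |n(I)|>RL\,\right]\notag\\
&\qquad\le\left(\frac3{\epsilon^2}+\frac{\Lambda D}{R}\right)\Sigma(I)\le\frac B4\,\Sigma(I).
\label{tail}
\end{align}

\subsubsection{Every interval is rigid}

Suppose not, and let $I=[t_0,t_1]$ be a shortest interval that is not rigid. Then some level $a$ has maximal population $\bar p\ge B\Sigma(I)$ on $I$, and $\ln p_t(a)$ sweeps through the whole window $[\ln\bar p-\zeta,\ln\bar p]$.

Consider the point $\ln p_{t_1}(a)$ together with all points
\begin{equation}
\ln p_{t_0}(a')+ym-xn ,
\label{points}
\end{equation}
where $a'$ is any level and $n,m$ are integers with $|n|\le RL$. Since $\zeta<y$, at most $D(2RL+1)+1$ of them lie in the window. They cut it into at most $4DRL$ parts, one of which has length at least $3\epsilon$. As $\ln p_t(a)$ moves in steps of at most $\epsilon$, at some time $t$ it lies in the middle third of this part. It is then at distance at least $\epsilon$ from all the points. In particular $t<t_1$.

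By (\ref{sigma}) and (\ref{points}), every trajectory with $X_t=a$ has $|\sigma|\ge\epsilon$ or $|n|>RL$ on $[t_0,t]$. All subintervals of $[t_0,t]$ are shorter than $I$ and thus rigid. So (\ref{tail}) gives
\begin{equation}
p_t(a)\le B\Sigma(I)/4\le\bar p/4 .
\end{equation}
But $p_t(a)\ge\bar pe^{-\zeta}>\bar p/4$, a contradiction.

\subsubsection{The bound on the gap}

We may now average (\ref{count}) for the whole process. There $\langle n\rangle=N_h$, and the entropy of $D$ levels changes by at most $\ln D$. Hence
\begin{equation}
|N_h|\le L+\Gamma\,(\ln D+yN_c-xN_h),
\label{master}
\end{equation}
where we have used
\begin{equation}
L\left(\frac3{\epsilon^2}+\Lambda D\right)\le\frac{6RL}{\epsilon^2}
=\frac{864D^2(RL)^3}{\zeta^2}\equiv\Gamma .
\end{equation}
By (T2), inequality (\ref{master}) holds for every finite sequence of unitaries and resets applied to a state of full rank. By continuity it holds for all initial states.

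Repeating a cycle many times makes the constant terms negligible. With (\ref{gap}), every cycle with $N_h\ne0$ thus has
\begin{equation}
g\ge\frac1{y\Gamma}.
\label{explicit}
\end{equation}
By (\ref{const}), $\ln(RL)=O(\sqrt d)$. For Diophantine $\theta$ also $\ln(1/\zeta)=O(\sqrt d)$. This proves (\ref{lower}) and completes the proof of Result~3.

\subsection{Machine with Permanent Bath Contact}

The limit does not rely on separate strokes. Let the chain obey the reset master equation \cite{Linden}
\begin{equation}
\frac{\mathrm d\op\rho}{\mathrm dt}=-\mathrm i[\op H(t),\op\rho]+\sum_{j=1,3}\kappa_j(\mathcal R_j\op\rho-\op\rho),
\end{equation}
where $\mathcal R_j$ resets spin $j$ and $\op H(t)$ is arbitrary. Heat is again counted by the quanta exchanged in the resets. The solution is an average over sequences of unitaries and resets at Poisson distributed times. Inequality (\ref{master}) survives this average. Every periodic state therefore obeys (\ref{explicit}), at any driving speed and with any leakage current through the chain.

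\section{Conclusion}

We have studied a medium with $d$ levels that is driven between two filter spins. For one bath contact per cycle the best efficiencies are given by (\ref{opt}), for every $d$ and all temperatures. For three spins these values are optimal among all cycles. The Otto efficiency of Ref.~\cite{Henrich} is thus the true limit of the three spin engine for $\frac12\le\theta<1$, and of the heat pump for $1<\theta\le2$.

For a large medium the freedom to change the drive from round to round matters a great deal. For almost all parameters it lowers the Carnot gap from at least $d^{-2-o(1)}$ to $\exp[-\Theta(\sqrt d)]$, and no driving lowers it further. If the medium consists of spins, the optimal gap is doubly exponentially small in their number.

Several questions remain. The constants in the exponents of (\ref{upper}) and (\ref{lower}) do not match. We do not know the smallest $d$ for which additional rounds help. The nested machine is slow, and its trade-off between power and efficiency has not been optimized. Finally, our baths act by resetting the filters. Baths that also induce transitions at other frequencies of the coupled chain, as in the numerical model of Ref.~\cite{Henrich}, need a separate analysis.

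\end{document}
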